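\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Milyutin maps and complemented subspaces]
{Milyutin maps and the complemented $C(K)$-subspaces of $C(D^\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milyutin's isomorphism theorem is extended to all compact spaces $K$
such that $C(K)$ is isomorphic to a complemented subspace of some
$C(D^\tau)$. If the weight $\kappa$ of such a space has uncountable
cofinality, then $C(K)$ is isomorphic to $C(D^\kappa)$ and $K$ admits
a Milyutin map onto $[0,1]^\kappa$. For the remaining uncountable
weights the same holds if and only if $C(K)$ contains
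$\ell_1(\kappa)$. We also show that Milyutin's theorem fails for
$k$-metrizable compacta of every weight $\geq\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a compact Hausdorff space, $w(K)$ is its weight,
$C(K)$ is the Banach space of real continuous functions on $K$, and
$P(K)$ is the space of Radon probability measures on $K$ with the
weak$^*$ topology. We write $D=\{0,1\}$ and $\I=[0,1]$. A continuous
surjection $f\colon K\to L$ is a {\em Milyutin map} if it has a
regular averaging operator. This means that there is a continuous map
$T\colon L\to P(K)$ with $T(z)(f^{-1}(z))=1$ for all $z\in L$.

Milyutin \cite{mi} proved that $C(K)$ is isomorphic to $C(D^\omega)$
for every uncountable metrizable $K$. In order to carry this theorem
beyond the metrizable case, Pe{\l}czy\'nski \cite{p} introduced the
Dugundji and Milyutin spaces. He also introduced the almost Dugundji
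and almost Milyutin spaces, for which the extension or averaging
operators are only required to be bounded. All these spaces satisfy
the condition

\medskip\noindent
$(*)$\hspace{0.3cm} {\em $C(K)$ is isomorphic to a complemented
subspace of some $C(D^\tau)$.}

\medskip\noindent
By his decomposition method, $(*)$ implies that $C(K)$ is isomorphic
to $C(D^\kappa)$, $\kappa=w(K)$, as soon as $K$ contains $D^\kappa$.
Later work supplied such cubes under topological assumptions. Haydon
identified the Dugundji spaces with the compact $AE(0)$-spaces
\cite{h1} and embedded cubes in them \cite{h2}. Efimov \cite{ef} and
Gerlits \cite{ge} showed that a dyadic compactum of weight $\kappa$
contains $D^\kappa$ unless it is a countable union of closed sets of
smaller weight. Ditor and Haydon \cite{dh} studied complemented
subspaces of $C(D^{\omega_1})$ and proved that $P(D^\tau)$ is an
absolute retract only for $\tau\leq\omega_1$. Valov \cite{v} extended
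Haydon's characterization and the theory of Milyutin maps to
non-compact spaces. Positive isomorphisms for Milyutin compacta
containing a cube of full weight were obtained recently in
\cite{lmrs}.

Condition $(*)$ is clearly necessary for an isomorphism with
$C(D^\kappa)$, but it does not imply dyadicity. For example, let
$\{x_n\}$ be dense in $D^{\omega_1}$ and let
$K=(D^{\omega_1}\times\{\omega\})\cup\{(x_n,n):n<\omega\}\subset
D^{\omega_1}\times[0,\omega]$. Then $C(K)$ is isomorphic to
$C(D^{\omega_1})\oplus c_0$, while $K$ is non-metrizable and has a
countable $\pi$-base. We show that no topological assumption is needed
(see Theorem 4.4). {\em Let $K$ be a compactum of uncountable weight
$\kappa$ satisfying $(*)$. Then the following are equivalent: $(i)$
$C(K)$ is isomorphic to $C(D^\kappa)$; $(ii)$ $C(K)$ contains an
isomorphic copy of $\ell_1(\kappa)$; $(iii)$ there is a Milyutin map
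of $K$ onto $\I^\kappa$. If $\cf\kappa>\omega$, all three conditions
hold.}

For $\kappa=\omega$ condition $(*)$ is automatic, and the equivalence
of $(i)$ and $(ii)$ is Milyutin's theorem. For dyadic $K$ the
statement follows from \cite{ef}, \cite{ge} and \cite{p}, and we make
no claim of priority for other special cases which can be derived from
\cite{dh} and \cite{h2}. Plebanek \cite{pl} proved that $K$ maps
continuously onto $\I^\kappa$ whenever $C(K)$ is isomorphic to
$C(\I^\kappa)$. We obtain that {\em this map can be chosen to be a
Milyutin map} (Corollary 4.5). Thus, the tool by which Milyutin
produced an isomorphism is available whenever an isomorphism exists.

Condition $(*)$ provides only signed measures, and the norms of signed
averaging operators cannot be controlled along a transfinite
composition. Section 2 contains the tools for replacing them by
continuous families of non-negative measures. The use of the lower
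semi-continuity of the variation together with a category argument is
taken from \cite{pl}. In Section 3 Milyutin maps are constructed by a
transfinite induction along an inverse system, in the spirit of
\cite{h1} and \cite{h2}. The main theorem and its corollaries are
proved in Section 4.

Dugundji spaces are $k$-metrizable, and the two classes coincide for
compacta of weight $\leq\omega_1$, see \cite{sh}. In Section 5 we show
that the classification does not extend to the larger class: {\em for
every $\kappa\geq\omega_2$ there is a $k$-metrizable compactum of
weight $\kappa$ which does not satisfy $(*)$} (Theorem 5.1). All
results are proved in ZFC.

\section{Semi-continuous families of measures}

From now on $X=D^\tau$. For $x\in X$ and $S\subset\tau$ let
$[x]_S=\{x'\in X:x'|S=x|S\}$. A function on $X$ {\em depends on $S$}
if it is constant on every $[x]_S$; the same term is used for sets.
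The continuous functions depending on $S$ form a space $C_S$ of
density $\leq|S|+\omega$, and every continuous function depends on a
countable set. A {\em step function} is a locally constant function on
$X$ with rational values. For a bounded function $\varphi$ on $X$ put
$$\varphi^S(x)=\sup\{\varphi(x'):x'\in[x]_S\}.$$
This function decreases when $S$ grows, and it is lower
semi-continuous (lsc) if $\varphi$ is lsc.

All measures are Radon, and $\mu(\varphi)$ stands for
$\int\varphi\,d\mu$. Recall that a non-negative Radon measure commutes
with suprema of upward directed families of non-negative lsc
functions. A {\em kernel} from a space $Z$ to $K$ is a norm bounded
family $k=(k_y)_{y\in Z}$ of non-negative measures on $K$. We denote
by $k(h)$ the function $y\mapsto k_y(h)$. The kernel is {\em lsc}
(resp., {\em continuous}) if $k(h)$ is lsc (resp., continuous) for
every non-negative $h\in C(K)$. The following facts will be used
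without reference.

\begin{itemize}
\item If $k$ is lsc, then $k(\varphi)$ is lsc for every bounded lsc
$\varphi\geq0$. In particular, the restrictions of the measures $k_y$
to an open set form an lsc kernel.
\item If $k$ is lsc and $k_y(K)$ is constant, then $k$ is continuous
(consider $h$ and $\|h\|-h$).
\item If $b$ is an lsc kernel from $Z$ to $X$ and $k$ is an lsc kernel
from $X$ to $K$, then $(bk)_y(h)=b_y(k(h))$ defines an lsc kernel $bk$
from $Z$ to $K$. The formula remains true for differences of bounded
lsc functions $h$.
\item If $y\mapsto\mu_y$ is a bounded weak$^*$ continuous family of
signed measures, then $y\mapsto|\mu_y|$ is an lsc kernel, because
$|\mu|(h)=\sup\{\mu(g):g\in C(K),\ |g|\leq h\}$.
\end{itemize}

\begin{lem}
Let $Z\subset K$ be closed and non-empty, and let $\rho$ be an lsc
kernel from $Z$ to $K$.
\begin{itemize}
\item[(i)] Every bounded lsc function on $Z$ is constant on $G\cap Z$
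for some zero-set $G\subset K$ meeting $Z$.
\item[(ii)] For every $\eps>0$ there is an open set $V\subset K$
meeting $Z$ such that $\rho_y(\overline V\setminus\{y\})<\eps$ for all
$y\in V\cap Z$.
\item[(iii)] There are a zero-set $G\subset K$ meeting $Z$ and numbers
$c,d$ such that $\rho_y(K)=d$ and $\rho_y(G)=\rho_y(\{y\})=c$ for all
$y\in G\cap Z$. Moreover, for every $\eps>0$ there is $g\in C(K,\I)$
with $g|G=1$ and $\rho_y(g)<c+\eps$ for all $y\in G\cap Z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Given such a function $\varphi$, choose zero-sets $K=G_0\supset
G_1\supset\dots$ meeting $Z$ such that
$\varphi>\sup\varphi(G_{n-1}\cap Z)-1/n$ on $G_n\cap Z$. Their
intersection is as required.

(ii) Let $s=\sup\{\rho_y(K\setminus\{y\}):y\in Z\}$. There are $y_0\in
Z$ and $h\in C(K,\I)$ vanishing on an open neighborhood $W$ of $y_0$
such that $\rho_{y_0}(h)>s-\eps$. Take an open $V\ni y_0$ with
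$\overline V\subset W$ and $\rho(h)>s-\eps$ on $V\cap Z$. For $y\in
V\cap Z$ we have $\rho_y(W\setminus\{y\})+\rho_y(h)\leq s$, which
gives (ii).

(iii) Repeated use of (ii) gives decreasing zero-sets $G_n$ meeting
$Z$ with $\rho_y(G_n\setminus\{y\})<1/n$ for $y\in G_n\cap Z$. If $G'$
is their intersection, then $\rho_y(G')=\rho_y(\{y\})$ on $G'\cap Z$.
By (i), there is a zero-set $G\subset G'$ meeting $Z$ such that
$\rho_y(K)$ and $\rho_y(K\setminus G')$ are constant on $G\cap Z$.
This proves the first assertion and shows that $\rho$ is continuous on
$G\cap Z$. On this compact set the functions $\rho(g)$, where $g\in
C(K,\I)$ and $g|G=1$, form a downward directed family with infimum
$c$. Dini's theorem completes the proof.
\end{proof}

The first part of the next proof is a variant of the standard argument
for Bockstein's theorem on open subsets of products.

\begin{lem}
Let $\lambda$ be a regular uncountable cardinal and $k$ an lsc kernel
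from $X$ to $K$. There is an lsc kernel $k^{[\lambda]}$ from $X$ to
$K$ with the following property. For every non-negative $h\in C(K)$
there is $S(h)\subset\tau$, $|S(h)|<\lambda$, such that
$k^{[\lambda]}(h)=k(h)^S$ whenever $S(h)\subset S\subset\tau$ and
$|S|<\lambda$.
\end{lem}

\begin{proof}
Let $U\subset X$ be open, and put $U^S=\bigcup_{x\in U}[x]_S$. If a
clopen set $B$ satisfies $B\not\subset U^T$ for some $T$ with
$|T|<\lambda$, fix such a set $T_B$. Since $\lambda$ is regular and
uncountable, there is $S$ with $|S|<\lambda$ which contains $T_B$
whenever $B$ depends on $S$ and $T_B$ is defined. The set $U^S$ is a
union of clopen sets $B$ depending on $S$. For none of them is $T_B$
defined, since otherwise $B\subset U^S\subset U^{T_B}$. Hence
$U^S\subset U^T$ for all $T$ with $|T|<\lambda$.

Apply this to the sets $\{k(h)>q\}$, $q\in\mathbb Q$, and let $S(h)$
be the union of the resulting sets $S$. Then $k(h)^{S(h)}\leq k(h)^T$
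whenever $|T|<\lambda$, with equality if $T\supset S(h)$. Put
$m(h)=k(h)^{S(h)}$. This is an lsc function, and $m$ is positively
homogeneous and subadditive in $h$.

To see that $m$ is additive, let $S=S(h_1)\cup S(h_2)\cup S(h_1+h_2)$,
$x\in X$ and $\eps>0$. There are $x'\in[x]_S$ and a finite $F$ such
that $k(h_1)>m(h_1)(x)-\eps$ on $[x']_F$. Since $k(h_2)^{S\cup
F}(x')=m(h_2)(x')=m(h_2)(x)$, some $x''\in[x']_{S\cup F}$ satisfies
$k_{x''}(h_2)>m(h_2)(x)-\eps$. So
$m(h_1+h_2)(x)>m(h_1)(x)+m(h_2)(x)-2\eps$. Therefore $h\mapsto
m(h)(x)$ is given by a non-negative measure $k^{[\lambda]}_x$.
\end{proof}

We call $k^{[\lambda]}$ the {\em $\lambda$-envelope} of $k$. Since
$k^{[\lambda]}(h)=\min\{k(h)^S:|S|<\lambda\}$, the envelope majorizes
$k$, increases with $k$, and decreases when $\lambda$ grows.

\begin{lem}
Let $b$ be a continuous kernel from a compactum $Z$ to $X$, and let
$S\subset\tau$. Let $\varphi_j$, $j\geq0$, be bounded non-negative lsc
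functions on $X$ and $c_j$ numbers with $b_y(\varphi_j^S)>c_j$ for all
$y\in Z$. Suppose $\varphi_j^{S\cup F}=\varphi_j^S$ for all $j\geq1$
and all finite $F\subset\tau$. Then there is a continuous map $r\colon
X\to X$ such that $r(x)\in[x]_S$, $r(x)$ is determined by $x|S$, and
$b_y(\varphi_j\circ r)>c_j$ for all $y\in Z$ and $j\geq0$.
\end{lem}

\begin{proof}
The function $\varphi_j^S$ is the supremum of the upward directed
family of its non-negative minorants in $C_S$. By compactness of $Z$,
there are such a minorant $H_j$ and $\eps_j>0$ with
$b_y(H_j-\eps_j)>c_j$ for all $y\in Z$. We construct finite sets
$\varnothing=F_{-1}\subset F_0\subset\dots\subset\tau\setminus S$ and
continuous maps $r_j\colon D^S\to D^{F_j}$ such that $r_j(u)$ extends
$r_{j-1}(u)$ and
$$\varphi_j(x)>H_j(x)-\eps_j\quad\text{whenever}\quad
x|F_j=r_j(x|S).$$
Let $u\in D^S$. Since $\varphi_j^{S\cup F_{j-1}}=\varphi_j^S$, the
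inequality $\varphi_j>H_j-\eps_j$ holds at some point $x^u$ extending
both $u$ and $r_{j-1}(u)$. Hence it holds on a set $\{x:x|S\in N_u,\
x|F_u=x^u|F_u\}$, where $F_u$ is finite, $F_{j-1}\subset
F_u\subset\tau\setminus S$, and $N_u$ is a clopen neighborhood of $u$
on which $r_{j-1}$ is constant. Cover $D^S$ by finitely many sets
$N_u$ and shrink them to a clopen partition. Let $F_j$ be the union of
the corresponding sets $F_u$, and let $r_j=x^u|F_j$ on the piece
obtained from $N_u$. Finally, let $r(x)$ be equal to $x$ on $S$, to
$r_j(x|S)$ on each $F_j$, and to $0$ elsewhere.
\end{proof}

Closure arguments will be expressed by means of elementary submodels,
see \cite{dow}. A {\em model} is an elementary submodel $M$ of
$H(\chi)$, with $\chi$ large and regular, such that $K,\tau\in M$. For
a regular uncountable $\lambda$, we say that $M$ is a {\em
$\lambda$-model} if $\lambda\in M$, $|M|<\lambda$ and $M\cap\lambda$
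is an ordinal. In that case every element of $M$ of cardinality
$<\lambda$ is a subset of $M$. Any subset of $H(\chi)$ of cardinality
$<\lambda$ is contained in a $\lambda$-model. If $|M|=\mu\subset M$
and $\mu^+\in M$, then $M$ is a $\mu^+$-model.

Let $\pi_M\colon K\to K_M$ be the quotient map identifying the points
which are not separated by $C(K)\cap M$, and let
$[y]_M=\pi_M^{-1}(\pi_M(y))$. The functions from $C(K)\cap M$ induce a
dense subset of $C(K_M)$. Suppose $b$ is a kernel from $K$ to $X$
which is continuous on a closed set $Z$, and $b,Z\in M$. Every step
function $H$ depending on $M\cap\tau$ belongs to $M$, so $b(H)|Z$ has
an extension in $C(K)\cap M$. Consequently,

\medskip\noindent
(1)\hspace{0.3cm} for $y\in Z$, the marginal of $b_y$ on
$D^{M\cap\tau}$ is a continuous function of $\pi_M(y)$.

\section{Construction of Milyutin maps}

An intersection of fewer than $\kappa$ zero-sets of $K$ is called a
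{\em $\kappa$-zero-set}.

\begin{pro}
Let $w(K)=\kappa>\omega$, let $Y\subset K$ be closed, and let $b$ be
an lsc kernel from $K$ to $X$. Let $a^1\geq a^2\geq\dots$ be lsc
kernels from $X$ to $K$ with $\lim_na^n_x(K\setminus Y)=0$ for all
$x\in X$. Suppose there are $\delta>0$ and a $\kappa$-zero-set $G_0$
meeting $Y$ such that:
\begin{itemize}
\item[(i)] $(ba^n)_y(\{y\})\geq\delta$ for all $y\in G_0\cap Y$ and
$n\geq1$;
\item[(ii)] $w(G\cap Y)=\kappa$ for every $\kappa$-zero-set $G\subset
G_0$ meeting $Y$.
\end{itemize}
Then there are continuous maps $f\colon K\to\I^\kappa$ and $L\colon
D^\kappa\to P(K)$ with $L(t)(f^{-1}(t))=1$ for all $t\in D^\kappa$. If
$\kappa=\omega_1$, then $K$ contains a copy of $D^{\omega_1}$.
\end{pro}

\begin{proof}
If $\kappa$ is regular, let $\Lambda=\{\kappa\}$. Otherwise, fix a
strictly increasing continuous sequence $(\kappa_i)_{i<\cf\kappa}$ of
cardinals with supremum $\kappa$ such that $\kappa_0\geq\cf\kappa$ and
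$G_0$ is an intersection of $\kappa_0$ zero-sets. In this case let
$\Lambda=\{\kappa_i^+,\kappa_i^{++}:i<\cf\kappa\}$.

We are going to shrink $G_0$ by intersecting it successively with at
most $|\Lambda|+\omega$ zero-sets. The current set is always denoted
by $G$, and $Z=G\cap Y$. By compactness, $Z$ stays non-empty at limit
stages.

For $\lambda\in\Lambda$ and $n\geq1$ let
$\rho^{\lambda,n}=b\,(a^n)^{[\lambda]}$. Using Lemma 2.1, we arrange
that $b_y(X)$ is constant on $Z$, so that $b$ is continuous on $Z$,
and that for suitable constants

\medskip\noindent
(2)\hspace{0.3cm} $\rho^{\lambda,n}_y(K)=d_{\lambda,n}$ and
$\rho^{\lambda,n}_y(G)=\rho^{\lambda,n}_y(\{y\})=c_{\lambda,n}$ for
all $y\in Z$.

\medskip\noindent
For each $\lambda$ the sequence $(c_{\lambda,n})_n$ is non-increasing.
Let $c_\lambda$ be its limit. Choose $n(\lambda)$ and then, by Lemma
2.1(iii), $g_\lambda\in C(K,\I)$ with $g_\lambda|G=1$ such that

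\medskip\noindent
(3)\hspace{0.3cm} $c_{\lambda,n(\lambda)}<c_\lambda+\delta/4$ and
$\rho_y^{\lambda,n(\lambda)}(g_\lambda)<c_{\lambda,n(\lambda)}+\delta/4$
for all $y\in Z$.

\medskip\noindent
These conditions are preserved when $G$ is shrunk further.

\medskip\noindent
{\em Claim $1$. The set $G$ can be chosen so that the following holds.
For every $\lambda\in\Lambda$ and $S\subset\tau$ with $|S|<\lambda$
there are $h_0,h_1\in C(K)$ with disjoint supports such that $0\leq
h_i\leq g_\lambda$ and $b_y\big(a^{n(\lambda)}(h_i)^S\big)>3\delta/4$
for all $y\in Z$ and $i=0,1$.}

\medskip
We treat the cardinals $\lambda\in\Lambda$ one after another. Write
$a=a^{n(\lambda)}$, take a $\lambda$-model $M$ containing
$a,b,Z,g_\lambda$, and put $T=M\cap\tau$. By (ii), $w(Z)>|M|$, so
there are distinct $y_0,y_1\in Z$ with $\pi_M(y_0)=\pi_M(y_1)$. Choose
$h_0,h_1\in C(K)$ with disjoint supports, $0\leq h_i\leq g_\lambda$
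and $h_i(y_i)=1$. By (i), $b_{y_i}(a(h_i)^T)\geq\delta$. Hence there
are step functions $H_i$ depending on $T$ with $0\leq H_i\leq
a(h_i)^T$ and $b_{y_i}(H_i)>3\delta/4$. By (1),
$b_{y_0}(H_1)=b_{y_1}(H_1)$. So, after intersecting $G$ with a
zero-set containing $y_0$, we have $b_y(H_i)>3\delta/4$ for all $y\in
Z$ and $i=0,1$.

It remains to check that for every $S$ with $|S|<\lambda$ there are
$h_0',h_1'\in C(K)$ with disjoint supports such that $0\leq h_i'\leq
g_\lambda$ and $H_i\leq a(h_i')^S$. Since $H_0,H_1\in M$, a
counterexample $S$ could be found in $M$. But then $S\subset T$, and
the functions $h_i'=h_i$ have the required properties. This proves
Claim 1.

\medskip
Now $G$ and $Z$ are fixed. Choose a family $\mathcal E\subset C(K)$
whose common zero-set is $G$, with $|\mathcal E|<\kappa$, and with
$|\mathcal E|\leq\kappa_0$ if $\kappa$ is singular. We call $M$ {\em
admissible} if it is a $\lambda$-model for some $\lambda\in\Lambda$
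and contains $b$, $Z$, all $a^n$, all the functions $g_\lambda$, and
all elements of $\Lambda\cup\mathcal E$.

\medskip\noindent
{\em Claim $2$. Let $M$ be admissible. There are $f_M\in C(K,\I)$ and
continuous maps $\ell^0,\ell^1\colon\pi_M(Z)\to P(Z)$ such that
$\ell^i(z)$ is concentrated on $\pi_M^{-1}(z)\cap f_M^{-1}(i)$ for all
$z\in\pi_M(Z)$ and $i=0,1$.}

\medskip
Let $M$ be a $\lambda$-model, where $\lambda\in\Lambda$, and put
$S=M\cap\tau$ and $n=n(\lambda)$. Take $h_0,h_1$ from Claim 1 and
$f_M\in C(K,\I)$ which is equal to $i$ on $\supp h_i$. Fix $i$.

If $h\in C(K)\cap M$ is non-negative and $j\geq1$, then the set $S(h)$
given by Lemma 2.2 for $a^j$ can be chosen in $M$, so it is contained
in $S$. Thus

\medskip\noindent
(4)\hspace{0.3cm} $a^j(h)^S=a^j(h)^{S\cup F}=(a^j)^{[\lambda]}(h)$ for
every finite $F\subset\tau$.

\medskip\noindent
Apply Lemma 2.3 with $\varphi_0=a^n(h_i)$ and $c_0=3\delta/4$, letting
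the remaining pairs run through $(a^j(1),\,d_{\lambda,j}-1/m)$,
$j,m\geq1$. We obtain a map $r$ such that the lsc kernels
$k^j_y=\int a^j_{r(x)}\,db_y(x)$, $y\in Z$, satisfy
$$k^n_y(h_i)>3\delta/4\quad\text{and}\quad k^j_y(K)\geq
d_{\lambda,j}\quad(j\geq1).$$
Since $r(x)\in[x]_S$, (4) gives $k^j_y(h)\leq\rho^{\lambda,j}_y(h)$
for all non-negative $h\in C(K)\cap M$. So the image of $k^j_y$ under
$\pi_M$ is majorized by the image of $\rho^{\lambda,j}_y$. Comparing
the total masses, we see that these two images coincide. The sets
$[y]_M\subset G$ are preimages of closed subsets of $K_M$, and
$g_\lambda\in M$. Hence (2) and (3) yield, for all $y\in Z$,

\medskip\noindent
(5)\hspace{0.3cm} $k^j_y(K)=d_{\lambda,j}$,\quad
$k^j_y(G)=k^j_y([y]_M)=c_{\lambda,j}$,\quad
$\int_{K\setminus G}g_\lambda\,dk^n_y<\delta/4$.

\medskip
Both $k^j$ and its restriction to the open set $K\setminus G$ are lsc
kernels of constant mass, so they are continuous. Therefore the
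restrictions $k^j_y|G$ form a continuous kernel. These restrictions
decrease with $j$ and have masses $c_{\lambda,j}$. So they converge in
norm, uniformly in $y\in Z$, to a continuous kernel $k$ of mass
$c_\lambda$. By (5), $k_y$ is concentrated on $[y]_M$. Also,
$$k_y(K\setminus Y)\leq\lim_j\int a^j_{r(x)}(K\setminus
Y)\,db_y(x)=0,$$
so $k_y$ is concentrated on $Z$. Finally, by (3) and (5),
$$k_y(h_i)\geq k^n_y(h_i)-\int_{K\setminus G}g_\lambda\,dk^n_y
-(c_{\lambda,n}-c_\lambda)>\delta/4.$$
Since $r(x)$ is determined by $x|S$, it follows from (1) that $k_y$ is
determined by $\pi_M(y)$. Hence $\ell^i(\pi_M(y))=h_ik_y/k_y(h_i)$
defines the required map, and Claim 2 is proved.

\medskip
Next, we choose an increasing continuous chain
$(M_\alpha)_{\alpha<\kappa}$ of admissible models such that $\alpha$
and $f_\alpha=f_{M_\alpha}$ belong to $M_{\alpha+1}$. If $\kappa$ is
regular, this is possible because the union of a chain of fewer than
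$\kappa$ admissible models is admissible. If $\kappa$ is singular, let
$\mu(\alpha)$ be the least $\kappa_i$ with $\kappa_i\geq|\alpha|$. We
require that $|M_0|=\kappa_0\subset M_0$ and
$|M_{\alpha+1}|=\mu(\alpha)\subset M_{\alpha+1}$. For a limit
$\alpha<\kappa$ we have $\sup_{\beta<\alpha}\mu(\beta)=\kappa_i$ for
some $i$, and $\alpha\leq\kappa_i^+$. If $\alpha<\kappa_i^+$, then
$|M_\alpha|=\kappa_i\subset M_\alpha$. If $\alpha=\kappa_i^+$, then
$|M_\alpha|=\kappa_i^+\subset M_\alpha$. In both cases $M_\alpha$ is
admissible and $|M_\alpha|\leq\mu(\alpha)$, so the construction can be
continued.

The union $M_\kappa$ of the chain contains all ordinals
$\alpha<\kappa$, and hence a dense subset of $C(K)$. So
$K_{M_\kappa}=K$. Put $Z_\alpha=\pi_{M_\alpha}(Z)$ for
$\alpha\leq\kappa$. These spaces form a continuous inverse system, and
so do the spaces $P(Z_\alpha)$. We define continuous maps
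$L_\alpha\colon D^\alpha\to P(Z_\alpha)$ such that $L_\alpha(t)$
projects onto $L_\beta(t|\beta)$ for all $\beta<\alpha$. The map $L_0$
is arbitrary, and at limit ordinals $L_\alpha$ is determined by the
preceding maps. If $\ell_\alpha^0,\ell_\alpha^1$ are given by Claim 2
for $M_\alpha$, let $L_{\alpha+1}(t)$ be the image in
$P(Z_{\alpha+1})$ of the measure
$$\int_{Z_\alpha}\ell_\alpha^{t(\alpha)}(z)\,dL_\alpha(t|\alpha)(z).$$
By Claim 2, $L_{\alpha+1}$ is continuous, and $L_{\alpha+1}(t)$
projects onto $L_\alpha(t|\alpha)$. Moreover, $L_{\alpha+1}(t)$ is
concentrated on $\{f_\alpha=t(\alpha)\}$, where $f_\alpha$ is viewed
as a function on $Z_{\alpha+1}$. Put $L=L_\kappa$ and
$f=(f_\alpha)_{\alpha<\kappa}$. Each of the closed sets
$f_\alpha^{-1}(t(\alpha))$ contains the support of $L(t)$, so
$L(t)(f^{-1}(t))=1$.

If $\kappa=\omega_1$, all $Z_\alpha$ with $\alpha<\omega_1$ are
metrizable. In this case we construct compatible continuous maps
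$s_\alpha\colon D^\alpha\to Z_\alpha$ in place of the $L_\alpha$. The
support of the image of
$\ell_\alpha^{t(\alpha)}(s_\alpha(t|\alpha))$ in $P(Z_{\alpha+1})$ is
an lsc set-valued function of $t\in D^{\alpha+1}$ with non-empty
closed values. By Michael's zero-dimensional selection theorem
\cite{m}, it has a continuous selection $s_{\alpha+1}$. The limit map
$s\colon D^{\omega_1}\to K$ satisfies $f(s(t))=t$, so it is an
embedding.
\end{proof}

\section{Complemented subspaces of $C(D^\tau)$}

In Lemmas 4.1--4.3 the compactum $K$ has weight $\kappa>\omega$ and
satisfies $(*)$. So there are bounded operators $J\colon C(K)\to C(X)$
and $Q\colon C(X)\to C(K)$ such that $QJ$ is the identity. Put
$$\mu_x=J^*\delta_x,\qquad\nu_y=Q^*\delta_y,\qquad b_y=|\nu_y|
\qquad(x\in X,\ y\in K).$$
Then $b$ is an lsc kernel from $K$ to $X$, and $\nu_y(Jf)=f(y)$ for
all $f\in C(K)$.

Let $\mathcal R$ be the set of all regular uncountable cardinals
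$\lambda\leq\kappa$. For $\lambda\in\mathcal R$ consider the lsc
kernel $(x',x'')\mapsto|\mu_{x'}-\mu_{x''}|$ on the Cantor cube
$X\times X$, and let $\sigma^\lambda_x$ be the value of its
$\lambda$-envelope at $(x,x)$. Thus $\sigma^\lambda$ is an lsc kernel
from $X$ to $K$ which decreases when $\lambda$ grows. For non-negative
$h\in C(K)$ and $|S|<\lambda$ we have

\medskip\noindent
(6)\hspace{0.3cm} $\sigma^\lambda_x(h)\leq
\sup\{|\mu_{x'}-\mu_{x''}|(h):x',x''\in[x]_S\}$.

\medskip\noindent
Moreover, there is a set $S=S_\lambda(h)$ of cardinality $<\lambda$
for which (6) is an equality for all $x$. In particular,
$\sigma^\lambda(h)$ depends on $S_\lambda(h)$.

\begin{lem}
Let $\lambda_1\leq\lambda_2\leq\dots$ belong to $\mathcal R$, and let
$\lambda=\sup_n\lambda_n$. Suppose that all the measures
$\sigma_x=\lim_n\sigma_x^{\lambda_n}$, $x\in X$, are concentrated on a
closed set $Y$. If $G$ is a $\lambda$-zero-set with $w(G\cap
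Y)<\lambda$, then $\sigma_x(G)=0$ for all $x\in X$.
\end{lem}

\begin{proof}
The limits exist in norm because the sequences are decreasing. Let
$E=G\cap Y$, and suppose $\sigma_{x_0}(G)>5\eps>0$. The indicator of
$G$ is the infimum of a downward directed family $\mathcal H\subset
C(K,\I)$ with $|\mathcal H|<\lambda$. The sets
$\{\sigma^{\lambda_n}(h)>5\eps\}$, where $h\in\mathcal H$ and
$n\geq1$, are neighborhoods of $x_0$. So all of them contain a set
$\Phi=[x_0]_R$ with $|R|<\lambda$. Consequently,
$\sigma_x(E)=\sigma_x(G)\geq5\eps$ for every $x\in\Phi$.

Let $s=\sup\{|\mu_x|(K\setminus E):x\in\Phi\}$. There are $x\in\Phi$,
a function $g\in C(K,\I)$ vanishing on $E$, and a finite set $F$ such
that $|\mu_{x'}|(g)>s-\eps$ for all $x'\in[x]_F$. Then
$$\int_{K\setminus E}(1-g)\,d|\mu_{x'}|<\eps\qquad\text{for all }
x'\in[x]_{R\cup F}.$$
Take a subset $\mathcal F$ of the unit ball of $C(K)$, with $|\mathcal
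F|<\lambda$, whose restrictions to $E$ are dense in the unit ball of
$C(E)$. Choose $S\supset R\cup F$ with $|S|<\lambda$ such that
$J((1-g)f)\in C_S$ for all $f\in\mathcal F$.

If $x',x''\in[x]_S$, the measure $\eta=(1-g)(\mu_{x'}-\mu_{x''})$
annihilates $\mathcal F$ and satisfies $|\eta|(K\setminus E)<2\eps$.
Hence $|\eta|(E)=\sup_{f\in\mathcal F}|\int_Ef\,d\eta|\leq2\eps$, and
$|\mu_{x'}-\mu_{x''}|(1-g)\leq4\eps$. For $n$ with $\lambda_n>|S|$,
(6) gives $\sigma_x(E)\leq\sigma_x^{\lambda_n}(1-g)\leq4\eps$, a
contradiction.
\end{proof}

\begin{lem}
Suppose that either $\cf\kappa>\omega$ or $C(K)$ contains an
isomorphic copy of $\ell_1(\kappa)$. Then there are a non-empty closed
set $Y\subset K$ and a sequence $\lambda_1\leq\lambda_2\leq\dots$ in
$\mathcal R$, constant if $\cf\kappa>\omega$, such that:
\begin{itemize}
\item[(i)] $\lim_n\sigma_x^{\lambda_n}(K\setminus Y)=0$ for all $x\in
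X$;
\item[(ii)] every non-empty open subset of $Y$ has weight $\kappa$;
\item[(iii)] if $G$ is a $\kappa$-zero-set with $w(G\cap Y)<\kappa$,
then $\inf_{\lambda\in\mathcal R}(b\sigma^\lambda)_y(G)=0$ for all
$y\in K$.
\end{itemize}
\end{lem}

\begin{proof}
Assume first that $\cf\kappa>\omega$. For $\lambda\in\mathcal R$ let
$Y_\lambda$ be the closure of $\bigcup_x\supp\sigma^\lambda_x$. This
set is not empty, for otherwise $J$ would embed $C(K)$ in $C_S$ with
$S=S_\lambda(1)$, a space of density $<\kappa$.

We show that there is $\lambda_1\in\mathcal R$ with
$Y_\lambda=Y_{\lambda_1}$ for all $\lambda\geq\lambda_1$ in $\mathcal
R$. If not, $\kappa$ is singular, and there is an increasing sequence
$(\lambda(\xi))_{\xi<\omega_1}$ in $\mathcal R$ such that the disjoint
sets $E_\xi=Y_{\lambda(\xi)}\setminus Y_{\lambda(\xi+1)}$ are
non-empty. Each function
$\sigma^{\lambda(\xi)}_x(E_\xi)=\sigma^{\lambda(\xi)}_x(K\setminus
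Y_{\lambda(\xi+1)})$ is lsc in $x$ and not identically zero. So, for
some $\eps>0$, uncountably many of these functions exceed $\eps$ on
non-empty open sets. By the $\Delta$-system lemma, infinitely many of
these open sets have a common point $x$. Then
$\sigma_x^{\omega_1}(E_\xi)>\eps$ for infinitely many $\xi$, which is
impossible.

Put $Y=Y_{\lambda_1}$ and $\lambda_n=\lambda_1$ for all $n$. Then (i)
is clear. Condition (iii) follows from Lemma 4.1, applied to a
constant sequence with a sufficiently large value $\lambda\in\mathcal
R$. Suppose a non-empty open set $U\subset Y$ has weight $<\kappa$,
and take $\lambda\in\mathcal R$ with $\lambda\geq\lambda_1$ and
$\lambda>w(U)$. Since $Y=Y_\lambda$, we have $\sigma^\lambda_x(U)>0$
for some $x$. By regularity, $\sigma_x^\lambda(G)>0$ for a zero-set
$G$ with $G\cap Y\subset U$. This contradicts Lemma 4.1 and proves
(ii).

Now let $\cf\kappa=\omega$. Choose $\lambda_n\in\mathcal R$ increasing
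to $\kappa$, put $\sigma_x=\lim_n\sigma_x^{\lambda_n}$, and let $Y$ be
the closure of $\bigcup_x\supp\sigma_x$. Again (i) is clear, and (ii)
follows from Lemma 4.1 as above. Condition (iii) follows from Lemma
4.1 and the dominated convergence theorem.

It remains to show that $Y\neq\varnothing$. Let
$(e_\alpha)_{\alpha<\kappa}\subset C(K)$ be equivalent to the unit
vector basis of $\ell_1(\kappa)$. Let $p_n\colon X\to X$ replace by
$0$ the coordinates outside $S_n=S_{\lambda_n}(1)$. Since $C_{S_n}$
has density $<\kappa$, there are pairwise distinct indices
$\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ such that the functions
$f_n=e_{\alpha_n}-e_{\beta_n}$ satisfy $\|(Jf_n)\circ p_n\|<1/n$. Then
$$|Jf_n(x)|\leq1/n+\|f_n\|\,\sigma_x^{\lambda_n}(K),\qquad x\in X.$$
If $Y$ were empty, the bounded sequence $(Jf_n)$ would tend to $0$
pointwise, and hence weakly. So would $f_n=QJf_n$. This is impossible,
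because $(f_n)$ is equivalent to the unit vector basis of $\ell_1$.
\end{proof}

\begin{lem}
In the situation of Lemma $4.2$ there is a $\kappa$-zero-set $G_0$
meeting $Y$ such that $(b\sigma^\lambda)_y(\{y\})>1/4$ for all $y\in
G_0\cap Y$ and $\lambda\in\mathcal R$.
\end{lem}

\begin{proof}
Let $\rho=b\sigma^{\omega_1}$. By Lemma 2.1(ii), there is an open set
$V\subset K$ such that $O=V\cap Y$ is non-empty and $\rho_y(\overline
V\setminus\{y\})<1/8$ for all $y\in O$. The sets
$$A_\lambda=\{y\in O:(b\sigma^\lambda)_y(V)>3/8\},\qquad
\lambda\in\mathcal R,$$
are open in $Y$ and decrease when $\lambda$ grows. Since
$b\sigma^\lambda\leq\rho$, we have $(b\sigma^\lambda)_y(\{y\})>1/4$
for $y\in A_\lambda$. It suffices to find a point belonging to all
$A_\lambda$. Indeed, $\mathcal R$ has a cofinal subset of cardinality
$<\kappa$, so such a point lies in a $\kappa$-zero-set $G_0$ with
$G_0\cap Y\subset\bigcap_\lambda A_\lambda$.

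\medskip\noindent
{\em Claim $3$. Every $A_\lambda$ is dense in $O$.}

\medskip
Let $E\subset O$ be a compact set with non-empty interior in $Y$. Take
$h\in C(K,\I)$ which is $1$ on $E$ and $0$ outside $V$. Put
$S=S_\lambda(h)$, and let $p\colon X\to X$ replace by $0$ the
coordinates outside $S$. By Lemma 4.2(ii), $w(E)=\kappa$, so there are
distinct $y_0,y_1\in E$ which are not separated by $Q(C_S)$. Thus
$\nu_{y_0}$ and $\nu_{y_1}$ agree on $C_S$. Choose $f\in C(K)$ with
$0\leq f\leq h$ and $f(y_i)=i$. Then $|Jf-(Jf)\circ
p|\leq\sigma^\lambda(h)$, and
$$1=(\nu_{y_1}-\nu_{y_0})\big(Jf-(Jf)\circ p\big)\leq
(b\sigma^\lambda)_{y_0}(h)+(b\sigma^\lambda)_{y_1}(h).$$
Hence one of the points $y_0,y_1$ belongs to $A_\lambda$. This proves
Claim 3.

\medskip
If $\kappa$ is regular, we take any point of $A_\kappa$. If
$\cf\kappa=\omega$, we apply the Baire theorem. So assume that
$\omega<\theta=\cf\kappa<\kappa$, and fix an increasing cofinal
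sequence $(\lambda(i))_{i<\theta}$ in $\mathcal R$ with
$\lambda(0)\geq\lambda_1$. Recall that in this case all the measures
$\sigma_x^{\lambda_1}$ are concentrated on $Y$.

For each $i<\theta$ choose $y_i\in A_{\lambda(i)}$ and $h_i\in
C(K,\I)$ such that $h_i(y_i)=1$, $\supp h_i\subset V$ and $Y\cap\supp
h_i\subset A_{\lambda(i)}$. Since
$b_{y_i}(\sigma^{\lambda_1}(h_i))>1/4$, there is a step function
$H_i$, depending on a finite set $F_i$, with $0\leq
H_i\leq\sigma^{\lambda_1}(h_i)$ and $b_{y_i}(H_i)>1/4$. Passing to
$\theta$ of the indices, we may assume that the sets $F_i$ form a
$\Delta$-system with root $F$ and that all $H_i^F$ are equal to the
same function $H$. The set $O'=\{y\in O:b_y(H)>1/4\}$ is open in $Y$
and contains the points $y_i$.

\medskip\noindent
{\em Claim $4$. Every non-empty open subset of $O'$ meets $\{h_i>0\}$
for all but countably many $i$.}

\medskip
Write this subset as $N\cap Y$ with $N$ open in $K$, and pick $y\in
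N\cap Y$. There is $g\in C(K,\I)$ which is $1$ on $\overline
V\setminus N$ and satisfies $\rho_y(g)<1/8$. The function
$\sigma^{\omega_1}(g)$ depends on a countable set, and this set is
disjoint from $F_i\setminus F$ for all but countably many $i$. Suppose
that for such an $i$ the function $h_i$ vanishes on $N\cap Y$. Then
$h_i\leq g$ on $Y$, so
$H_i\leq\sigma^{\lambda_1}(g)\leq\sigma^{\omega_1}(g)$. Taking the
maximum over the coordinates in $F_i\setminus F$, we obtain
$H\leq\sigma^{\omega_1}(g)$. Hence $1/4<b_y(H)\leq\rho_y(g)<1/8$. This
contradiction proves Claim 4.

\medskip
Let $I\subset\theta$ be maximal such that the family
$\{O'\cap\{h_i>0\}:i\in I\}$ has the finite intersection property. If
$|I|<\theta$, this family has fewer than $\theta$ finite
intersections, and Claim 4 allows us to add one more index. So
$|I|=\theta$. The compact sets $Y\cap\supp h_i$, $i\in I$, have a
common point, and it belongs to all $A_\lambda$.
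\end{proof}

We need three facts from \cite{p}, valid for every infinite $\kappa$.
There is a Milyutin map of $D^\kappa$ onto $\I^\kappa$. The spaces
$C(\I^\kappa)$ and $C(D^\kappa)$ are isomorphic. Finally,
$C(D^\kappa)$ is isomorphic to the $c_0$-sum of countably many copies
of itself, so the decomposition method gives:

\medskip\noindent
(7)\hspace{0.3cm} a complemented subspace of $C(D^\kappa)$ which
contains a complemented copy of $C(D^\kappa)$ is isomorphic to
$C(D^\kappa)$.

\begin{thm}
Let $K$ be a compactum of uncountable weight $\kappa$ such that $C(K)$
is isomorphic to a complemented subspace of $C(D^\tau)$ for some
$\tau$. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $C(K)$ is isomorphic to $C(D^\kappa)$;
\item[(ii)] $C(K)$ contains an isomorphic copy of $\ell_1(\kappa)$;
\item[(iii)] there is a Milyutin map of $K$ onto $\I^\kappa$.
\end{itemize}
If $\cf\kappa>\omega$, all these conditions are satisfied.
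\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ The functions $t\mapsto(-1)^{t(\alpha)}$,
$\alpha<\kappa$, span a copy of $\ell_1(\kappa)$ in $C(D^\kappa)$.

We now derive (iii), assuming either (ii) or $\cf\kappa>\omega$. Take
$Y$, $(\lambda_n)$ and $G_0$ from Lemmas 4.2 and 4.3, and put
$a^n=\sigma^{\lambda_n}$ and $\delta=1/4$. If a $\kappa$-zero-set
$G\subset G_0$ contains a point $y\in Y$, then
$(b\sigma^\lambda)_y(G)>1/4$ for all $\lambda\in\mathcal R$. So
$w(G\cap Y)=\kappa$ by Lemma 4.2(iii). Thus Proposition 3.1 applies
and provides maps $f$ and $L$.

Let $\varphi\colon D^\kappa\to\I^\kappa$ be a Milyutin map, and let
$T\colon\I^\kappa\to P(D^\kappa)$ be continuous with
$T(z)(\varphi^{-1}(z))=1$. By the Tietze theorem, $\varphi\circ f$
extends from $f^{-1}(D^\kappa)$ to a map $\psi\colon K\to\I^\kappa$.
The probability measure $\int L(t)\,dT(z)(t)$ depends continuously on
$z$ and is concentrated on $\psi^{-1}(z)$. So $\psi$ is a Milyutin
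map.

$(iii)\Rightarrow(i)$ By (iii), $C(K)$ contains a complemented copy of
$C(\I^\kappa)$, and hence of $C(D^\kappa)$. On the other hand, $C(K)$
has density $\kappa$, so $J(C(K))\subset C_S$ for some $S$ with
$|S|=\kappa$. Thus $C(K)$ is isomorphic to a complemented subspace of
$C(D^\kappa)$, and (7) applies.
\end{proof}

The last assertion of the theorem fails for every uncountable $\kappa$
of countable cofinality. Indeed, split $\kappa$ into sets $A_n$,
$n<\omega$, of cardinality $<\kappa$, and put $A_\omega=\varnothing$.
The map $(n,x)\mapsto(n,x\cdot1_{A_n})$ is a retraction of
$[0,\omega]\times D^\kappa$. Its image satisfies $(*)$ and has weight
$\kappa$. Being a countable union of compact sets of smaller weight,
it cannot be mapped onto $\I^\kappa$.

\begin{cor}
If $C(K)$ is isomorphic to $C(\I^\kappa)$ with $\kappa>\omega$, then
$K$ admits a Milyutin map onto $\I^\kappa$. In particular, $C(K)$
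contains an isometric copy of $C(\I^\kappa)$ which is the range of a
positive projection of norm one. If $\kappa=\omega_1$, then $K$
contains a copy of $D^{\omega_1}$.
\end{cor}

\begin{proof}
The space $K$ has weight $\kappa$ and satisfies $(*)$, so Theorem 4.4
applies. Its proof verifies the hypotheses of Proposition 3.1, which
gives the last statement.
\end{proof}

We do not know whether $K$ must contain $D^\kappa$ when
$\kappa>\omega_1$. In the next corollary $C_k(E)$ is the space of
continuous functions on $E$ with the compact-open topology.

\begin{cor}
Let $K$ be a compactum whose weight $\kappa$ has uncountable
cofinality. Then $C(K)$ is isomorphic to $C(D^\kappa)$ in each of the
following cases:
\begin{itemize}
\item[(i)] $K$ is almost Dugundji, i.e., every embedding of $K$ in a
compactum admits a bounded linear extension operator;
\item[(ii)] $C(K)$ is isomorphic to a complemented subspace of
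$C_k(E)$ for some, not necessarily compact, $AE(0)$-space $E$.
\end{itemize}
\end{cor}

\begin{proof}
It suffices to verify $(*)$. In case (i) we embed $K$ in $\I^\kappa$.

In case (ii), let $J\colon C(K)\to C_k(E)$ and $Q\colon C_k(E)\to
C(K)$ be continuous operators such that $QJ$ is the identity. By
continuity, $Q$ factors through the restriction map $C_k(E)\to C(E_0)$
for some compact $E_0\subset E$. Consider $E$ as a $C$-embedded subset
of some $\mathbb R^\tau$. By \cite[Theorem 4.1 and Proposition
2.2]{v}, there is a linear extension operator $u\colon C(E)\to
C(\mathbb R^\tau)$ such that all the functionals $g\mapsto u(g)(z)$
are continuous on $C_k(E)$. Let $B\subset\mathbb R^\tau$ be a product
of non-degenerate compact intervals containing $E_0$. By the closed
graph theorem, $f\mapsto u(Jf)|B$ is a bounded operator from $C(K)$ to
$C(B)$. It has a left inverse, namely the restriction to $E_0$
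followed by the operator induced by $Q$. Since $B$ is homeomorphic to
$\I^\tau$, $(*)$ follows.
\end{proof}

Lindenstrauss and Pe{\l}czy\'nski \cite{lp} proved that $C(D^\omega)$
is primary. Lemma 2.1 gives a short proof of the same property for the
spaces of Theorem 4.4(i).

\begin{pro}
If $\kappa>\omega$ and $C(D^\kappa)$ is the direct sum of two closed
subspaces, then one of them is isomorphic to $C(D^\kappa)$.
\end{pro}

\begin{proof}
Let $P$ be the projection onto the first summand. Apply Lemma 2.1(iii)
to the kernel $|P^*\delta_x|$ with $\eps=1/4$ to obtain $G$ and $g$.
The function $x\mapsto P^*\delta_x(G)$ is a pointwise limit of a
sequence of continuous functions, so it depends on a countable set.
Hence it has a constant value $s$ on a set $\Phi=[x_0]_R\subset G$
with $R$ countable. For $x\in\Phi$, the restriction of $P^*\delta_x$
to $G$ is $s\delta_x$.

Let $p\colon D^\kappa\to\Phi$ be a retraction, and put
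$Uf=g\cdot(f\circ p)$ for $f\in C(\Phi)$. The operators
$f\mapsto(PUf)|\Phi$ and $f\mapsto(Uf-PUf)|\Phi$ are within $1/4$ of
$s\cdot\mathrm{id}$ and $(1-s)\cdot\mathrm{id}$, respectively. So one
of them is invertible, and the corresponding summand contains a
complemented copy of $C(\Phi)$. Since $\Phi$ is homeomorphic to
$D^\kappa$, it remains to use (7).
\end{proof}

\section{$k$-metrizable compacta}

By Shchepin's theorem \cite{sh}, a compactum is $k$-metrizable if and
only if it is the limit of a $\sigma$-complete inverse system of
metrizable compacta with open projections. Let $K_\kappa\subset
D^{[\kappa]^2}$ be the space of all triangle-free graphs on the vertex
set $\kappa$. For $y\in K_\kappa$ and $R\subset\kappa$ we denote by
$y|R$ the graph induced on $R$.

\begin{thm}
For every $\kappa\geq\omega_2$ the space $K_\kappa$ is a
$k$-metrizable compactum of weight $\kappa$ which contains $D^\kappa$
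and does not satisfy $(*)$. In particular, $C(K_\kappa)$ is not
isomorphic to $C(D^\kappa)$.
\end{thm}

\begin{proof}
The space $K=K_\kappa$ is closed in $D^{[\kappa]^2}$, and the
subgraphs of a perfect matching form a copy of $D^\kappa$ in it. If
two triangle-free graphs on sets $R$ and $E$ agree on $R\cap E$, their
union is triangle-free. Applying this to finite $E$, we see that the
maps $y\mapsto y|R$ are open onto their images. So $K$ is
$k$-metrizable.

Suppose $(*)$ holds, and define $\mu_x$, $\nu_y$ and $b$ as in Section
4. Let $a_x=|\mu_x|$, $m=a^{[\omega_1]}$ and $\rho=bm$. By Lemma 2.1,
there are a non-empty zero-set $G$ on which $b$ is continuous, and
$g\in C(K,\I)$ with $g|G=1$, such that
$$\rho_y(G\setminus\{y\})=0\quad\text{and}\quad
b_y(\psi)<1\quad(y\in G),\qquad\text{where }
\psi(x)=\int_{K\setminus G}g\,dm_x.$$
Since $K\setminus G$ is a cozero-set, $\psi$ depends on a countable
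set $T_0$. Choose a non-empty set $Z\subset G$, consisting of all
graphs with a prescribed restriction to a countable set $R_0$, such
that the marginal of $b_y$ on $D^{T_0}$ is the same for all $y\in Z$.

There are countable models $M,N$ containing all these objects, and
vertices $p\in M\setminus N$ and $q\in N\setminus M$. Indeed, take a
model $M'\supset\omega_1$ of cardinality $\omega_1$ containing these
objects, and choose successively $q\in\kappa\setminus M'$, $N\ni q$,
$p\in\omega_1\setminus N$ and $M\prec M'$ with $p\in M$. Put
$T=\tau\cap M\cap N$. Then $T_0\subset T$ and $R_0\subset M\cap N$. By
(1), for $y\in Z$ the marginal of $b_y$ on $D^{M\cap\tau}$ is a
continuous function of $y|(M\cap\kappa)$, and the same is true for
$N$.

For a clopen $B\subset X$ and $y\in Z$ let $f_B^y$ be the conditional
expectation of $1_B$ with respect to $b_y$, given the coordinates in
$T$. Put $e_B(y)=b_y((f^y_B)^2)$. For $\varphi\in C_T$ we have

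\medskip\noindent
(8)\hspace{0.3cm} $b_y\big((f_B^y-\varphi)^2\big)
=e_B(y)-2b_y(\varphi1_B)+b_y(\varphi^2)$.

\medskip\noindent
The infimum of the left-hand side over $\varphi\in C_T$ is $0$. Hence,
if $B$ depends on $M\cap\tau$, then $e_B$ is a bounded lsc function of
$y|(M\cap\kappa)$. There are countably many such sets $B$, so these
functions have a common point of continuity in
$\{y|(M\cap\kappa):y\in Z\}$. Adding the single edge $\{p,q\}$ to this
graph, we obtain a graph $y\in Z$.

Let $W\subset K$ be the clopen set of graphs containing the edge
$\{p,q\}$, and let $h=g1_W$. We have
$b_y(a(h))\geq\nu_y(Jh)=1>b_y(\psi)$. So there are a number $c$ and a
basic clopen set $B\subset\{a(h)>c\}$ such that $b_y(B_0\cap B)>0$,
where $B_0=\{\psi<c\}$. Write $B=B_1\cap B_2\cap B_3$, where the basic
sets $B_1$, $B_2$, $B_3$ depend on $\tau\cap M$, $(\tau\cap
N)\setminus M$ and $\tau\setminus(M\cup N)$, respectively. For $z\in
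Z$ put
$$I(z)=\int_{B_0\cap B_2}f^z_{B_1}\,db_z
=\int_{B_0}f^z_{B_1}f^z_{B_2}\,db_z.$$
Since $f^y_{B_1}>0$ almost everywhere on $B_1$, we have $I(y)>0$.

Choose distinct vertices $d_n\in(M\cap N)\setminus R_0$, for instance
the first $\omega$ elements of $\kappa\setminus R_0$. Let $y_n$ be
obtained from $y$ by deleting the edge $\{p,q\}$ and all edges at
$d_n$, and then joining $d_n$ to both $p$ and $q$. Then $y_n\in Z$,
and the restrictions of $y_n$ to $M\cap\kappa$ and to $N\cap\kappa$
converge to those of $y$.

\medskip\noindent
{\em Claim $5$. $I(y_n)$ converges to $I(y)$.}

\medskip
Given $\eps>0$, take $\varphi\in C_T$ with
$b_y((f^y_{B_1}-\varphi)^2)<\eps$. By (8) and the choice of $y$, the
same inequality holds with $y_n$ in place of $y$ for large $n$. So it
suffices to show that $\int_{B_0\cap B_2}\varphi\,db_{y_n}$ converges
to $\int_{B_0\cap B_2}\varphi\,db_y$. The marginals of $b_{y_n}$ on
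$D^{N\cap\tau}$ converge weak$^*$ to that of $b_y$. Moreover,
$1_{B_0}$ can be approximated by functions from $C_{T_0}$ in the
$L_1$-norm of the common marginal on $D^{T_0}$. This proves Claim 5.

\medskip
Fix $n$ with $I(y_n)>0$, and put $z=y_n$. Since
$\rho_z(G\setminus\{z\})=0$, the Borel sets
$$E_M=\{x:m_x(G\setminus[z]_M)=0\}\quad\text{and}\quad
E_N=\{x:m_x(G\setminus[z]_N)=0\}$$
have full $b_z$-measure. By Lemma 2.2, the image of $m_x$ under
$\pi_M$ is determined by $x|(M\cap\tau)$. So $E_M$ depends on
$M\cap\tau$, and similarly $E_N$ depends on $N\cap\tau$.

The inequality $I(z)>0$ shows that the restrictions of $b_z$ to
$B_0\cap B_1\cap E_M$ and to $B_2\cap E_N$ have marginals on $D^T$
which are not mutually singular. Hence there are points $x'$ and $x''$
in these two sets, respectively, with $x'|T=x''|T$. Choose $x\in B_3$
which agrees with $x'$ on $M\cap\tau$ and with $x''$ on $N\cap\tau$.
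Then $x\in B_0\cap B\cap E_M\cap E_N$. Since $a_x\leq m_x$, we have
$$a_x(h)>c>\psi(x)\geq\int_{K\setminus G}h\,da_x.$$
So $a_x(G\cap W)>0$, and therefore $W\cap[z]_M\cap[z]_N$ is not empty.
A graph from this set contains the edges $\{p,q\}$, $\{p,d_n\}$ and
$\{q,d_n\}$. This contradicts the definition of $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dh} S.~Ditor and R.~Haydon, {\em On absolute retracts,
$P(S)$, and complemented subspaces of $C(D^{\omega_1})$}, Studia Math.
{\bf 56} (1976), 243--251.

\bibitem{dow} A.~Dow, {\em An introduction to applications of
elementary submodels to topology}, Topology Proc. {\bf 13} (1988),
17--72.

\bibitem{ef} B.~Efimov, {\em Mappings and imbeddings of dyadic
spaces}, Mat. Sb. {\bf 103} (1977), 52--68 (in Russian).

\bibitem{ge} J.~Gerlits, {\em On subspaces of dyadic compacta}, Studia
Sci. Math. Hungar. {\bf 11} (1976), 115--120.

\bibitem{h1} R.~Haydon, {\em On a problem of Pe{\l}czy\'nski: Milutin
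spaces, Dugundji spaces and $AE(0\text{-}\dim)$}, Studia Math. {\bf
52} (1974), 23--31.

\bibitem{h2} R.~Haydon, {\em Embedding $D^\tau$ in Dugundji spaces,
with an application to linear topological classification of spaces of
continuous functions}, Studia Math. {\bf 56} (1976), 229--242.

\bibitem{lmrs} J.~Laguna-Ricart, G.~Mart\'{\i}nez-Cervantes,
J.~Rondo\v{s} and A.~Salguero-Alarc\'on, {\em A positive version of
Miljutin's theorem}, arXiv:2609.14148.

\bibitem{lp} J.~Lindenstrauss and A.~Pe{\l}czy\'nski, {\em
Contributions to the theory of the classical Banach spaces}, J. Funct.
Anal. {\bf 8} (1971), 225--249.

\bibitem{m} E.~Michael, {\em Selected selection theorems}, Amer. Math.
Monthly {\bf 63} (1956), 233--238.

\bibitem{mi} A.~Milyutin, {\em Isomorphism of the spaces of continuous
functions over compact sets of the cardinality of the continuum},
Teor. Funktsii Funktsional. Anal. i Prilozhen. {\bf 2} (1966),
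150--156 (in Russian).

\bibitem{p} A.~Pe{\l}czy\'nski, {\em Linear extensions, linear
averagings, and their applications to linear topological
classification of spaces of continuous functions}, Dissertationes
Math. {\bf 58} (1968).

\bibitem{pl} G.~Plebanek, {\em On isomorphisms of Banach spaces of
continuous functions}, Israel J. Math. {\bf 209} (2015), 1--13;
arXiv:1302.3211.

\bibitem{sh} E.~Shchepin, {\em Functors and uncountable powers of
compacta}, Russian Math. Surveys {\bf 36} (1981), no.~3, 1--71.

\bibitem{v} V.~Valov, {\em Linear operators with compact supports,
probability measures and Milyutin maps}, arXiv preprint, March 2009.

\end{thebibliography}

\end{document}
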